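\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}
\renewcommand{\labelenumi}{{\upshape(\roman{enumi})}}

\newcommand{\I}{{\rm i}}
\newcommand{\e}{{\rm e}}
\newcommand{\mD}{\mathcal D}
\newcommand{\mE}{\mathcal E}
\newcommand{\mF}{\mathcal F}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dive}{div}

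\begin{document}

\title{On the Dichotomy of Bisectorial Operators with Indefinite Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Bisectoriality is shown to imply dichotomy, and even a bounded $H^\infty$-calculus, for operators $b^{-1}D$ on an $L^2$-space. Here $b$ is any bounded and boundedly invertible matrix function, and $D$ is comparable, in the sense of fractional powers, to the generator of a positivity preserving symmetric semigroup. No accretivity, smoothness, doubling or heat kernel bound is assumed. This leads to a solution of the Riesz basis problem for positive definite second order operators with an indefinite weight, in any dimension and for any pattern of sign changes: the eigenfunctions form a Riesz basis if and only if the weight and its modulus have comparable principal eigenvalues on all subsets. For Sturm--Liouville problems the criterion becomes an elementary inequality for the primitive of the weight.

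\bigskip\noindent
\textbf{Mathematics Subject Classification (2020).}\\
Primary 47A60; Secondary 47B50, 34B24, 35P10, 47D07.

\smallskip\noindent
\textbf{Keywords.}
Bisectorial operator; dichotomous operator; indefinite weight; Riesz basis; similarity; para-accretive function.
\end{abstract}

\section{Introduction}

Let $S$ be a \emph{bisectorial} operator on a Hilbert space $X$, that is, $\I\R\setminus\{0\}\subset\varrho(S)$ and
\begin{equation}\label{eq:bisect}
 \|(S-\lambda)^{-1}\|\le \frac{M}{|\lambda|},\qquad \lambda\in\I\R\setminus\{0\}.
\end{equation}
If $0\in\varrho(S)$, then the parts of the spectrum in the right and left half-plane give rise to closed invariant subspaces $G_+$ and $G_-$ with dense direct sum. This was proved by M.~Winklmeier and C.~Wyss \cite{WW}, who continued the work in \cite{BGK,AZ}. Applications require $X=G_+\oplus G_-$, in which case $S$ is \emph{strictly dichotomous}. An example of A.~McIntosh and A.~Yagi \cite{MY} shows that this does not follow from \eqref{eq:bisect}. The perturbation theorems of \cite{BGK,TW,WW} establish dichotomy when the resolvent differs from that of a dichotomous operator by $O(|\lambda|^{-1-\eps})$. They therefore do not reach changes in the leading term of a differential operator.

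The classical case in which such changes occur is the eigenvalue problem
\begin{equation}\label{eq:evp}
 -\dive A\nabla u+qu=\lambda wu
\end{equation}
with a positive definite left-hand side and a real weight $w$ that changes sign. If the spectrum is discrete, dichotomy means that the eigenfunctions form a Riesz basis of $L^2(|w|\,dx)$. For $-u''=\lambda wu$, R.~Beals \cite{Beals} and B.~\'Curgus and H.~Langer \cite{CL} proved this for weights with finitely many regular turning points, and H.~Volkmer \cite{Volkmer} discovered that it can fail. A.I.~Parfenov \cite{Parfenov} characterised the admissible odd weights with a single turning point; see \cite{CFK} for an extension and \cite{Fleige} for a survey. In the same symmetric situation A.~Kostenko \cite{Kostenko} showed that linear growth of the resolvent is equivalent to similarity to a selfadjoint operator. In several variables, sufficient conditions were found by S.G.~Pyatkov \cite{Pyatkov}. To our knowledge, no characterisation in terms of the weight was available for general $w$, even in one dimension.

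Our main result, Theorem~\ref{theo:main}, shows that for a large class of operators the resolvent estimate is the only obstruction. Let $X=L^2(\Omega,\mu;\C^m)$, let $b$ and $b^{-1}$ be bounded matrix functions, and let $D$ be of \emph{lattice type} (Definition~\ref{def:lattice}). This class contains the non-negative Schr\"odinger operators, weighted divergence form systems with complex coefficients on arbitrary open sets, graph Laplacians, fractional Laplacians, and positive elliptic operators of any order on bounded Lipschitz domains. We prove:
\begin{quote}
\emph{If $S=b^{-1}D$ is bisectorial, then it has a bounded $H^\infty$-calculus. If also $0\in\varrho(S)$, then $S$ is strictly dichotomous.}
\end{quote}

For $D\ge0$ and $b=b^*$ it follows that \eqref{eq:bisect} is equivalent to the similarity of $S$ to a selfadjoint operator (Theorem~\ref{theo:similar}). We then determine the weights for which this happens. Let $\mE$ be the quadratic form of the left-hand side of \eqref{eq:evp}, with real symmetric $A$, and let $w$ be locally integrable with $w\ne0$ almost everywhere. By Theorem~\ref{theo:subsets}, the Riesz basis property holds if and only if there is a constant $C$ such that for every measurable set $U$
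\begin{equation}\label{eq:intro-U}
 \sup_u\frac{\int |u|^2|w|\,dx}{\mE(u)}\le C\,\sup_u\frac{\bigl|\int |u|^2w\,dx\bigr|}{\mE(u)},
\end{equation}
where $u$ runs over the non-zero functions in the form domain that vanish outside $U$. For $-u''=\lambda wu$ with Dirichlet conditions this reduces to
\begin{equation}\label{eq:intro-I}
 \Bigl(\int_I|w|\,dx\Bigr)^2\le\frac{C}{|I|^2}\int_{2I}\int_{2I}\Bigl|\int_x^yw\Bigr|^2dx\,dy
\end{equation}
for all intervals $I$ whose double lies in the interior of the domain (Theorem~\ref{theo:SL}). If $w$ and $1/w$ are bounded and the domain is Lipschitz, the condition is that $w$ be para-accretive in the sense of G.~David, J.-L.~Journ\'e and S.~Semmes \cite{DJS}, whatever the order of the operator (Theorem~\ref{theo:elliptic}).

The proof rests on a quadratic estimate of $T(b)$ type for symmetric positive semigroups (Theorem~\ref{theo:Tb}). It uses several known ideas. Para-accretivity comes from \cite{DJS}. The quotient of the averages of $bf$ and $b$ is the basis of the proof by R.~Coifman, P.~Jones and S.~Semmes \cite{CJS} of the boundedness of the Cauchy integral. The derivation of a Carleson embedding from a convex function is the Bellman function method, see \cite{NTV}. For accretive $b$, a bounded calculus for $b^{-1}D$ was obtained in \cite{MN} for the Laplacian and in \cite{DO} under Gaussian bounds. Abstract criteria for dichotomy in terms of interpolation spaces are given in \cite{Curgus,AMN,Pyatkov}. What is added here is that a substitute for para-accretivity can be extracted from \eqref{eq:bisect}, and that positivity of one semigroup can replace all geometric assumptions.

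Section~\ref{sec:lattice} introduces operators of lattice type and Section~\ref{sec:para} para-accretive weights. The quadratic estimate is proved in Section~\ref{sec:Tb} and the main theorem in Section~\ref{sec:dichot}. Section~\ref{sec:indef} treats selfadjoint weights, and Section~\ref{sec:examp} contains the applications to differential operators.

Throughout, $\mu$ is a $\sigma$-finite measure on a standard Borel space $\Omega$, and $X=L^2(\Omega,\mu;\C^m)$. Operators on scalar functions act componentwise. For a matrix, $|\cdot|$ is the Hilbert--Schmidt norm. A \emph{weight} is a function $b\in L^\infty(\Omega;\C^{m\times m})$ with $b^{-1}\in L^\infty$. For a selfadjoint $H\ge0$ we write $\mE(u)=\|H^{1/2}u\|^2$, and for a closed densely defined $D$ we set $|D|=(D^*D)^{1/2}$. As in \cite{WW}, $S$ is \emph{dichotomous} if $\I\R\subset\varrho(S)$ and $X$ is the direct sum of closed invariant subspaces $X_\pm$ with $\sigma(S|X_\pm)$ in the open half-planes $\C_\pm$. It is strictly dichotomous if, moreover, the resolvent of $S|X_\pm$ is bounded on $\overline{\C_\mp}$; then $X_\pm=G_\pm$. The symbols $\lesssim$ and $\approx$ denote estimates with constants independent of the functions and scales involved.

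\section{Operators of lattice type}\label{sec:lattice}

\begin{definition}
A selfadjoint operator $H\ge0$ on $L^2(\Omega,\mu)$ is a \emph{lattice generator} if $\e^{-tH}u\ge0$ for all $u\ge0$ and $t>0$. It is a \emph{Markov generator} if, in addition, $0\le u\le1$ implies $\e^{-tH}u\le1$.
\end{definition}

By the first Beurling--Deny criterion \cite[Chapter~2]{Ouhabaz}, $H$ is a lattice generator if and only if its form is real and $\mE(|u|)\le\mE(u)$ for all real $u$ in the form domain. In this case
\begin{equation}\label{eq:latt}
 \mE(u\wedge v)+\mE(u\vee v)\le\mE(u)+\mE(v)
\end{equation}
for real $u,v$. By subordination, $H^s$ is a lattice generator too for $0<s\le1$.

Let $H$ be a Markov generator and let $P$ be $\e^{-tH}$ or $(1+tH)^{-1}$. Then $P$ is given by a kernel $p(x,dy)$ of mass at most one, and the measure $p(x,dy)\mu(dx)$ is symmetric. In particular, $P$ acts on bounded functions, and $\int PF\,d\mu=\int F\,P1\,d\mu$ for $F\ge0$.

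\begin{lemma}\label{lem:comm}
Let $P$ be as above and $|b|\le1$. Then for $u\in X$
\[
 \|P(bu)-(Pb)u\|^2\le\iint|u(x)-u(y)|^2p(x,dy)\mu(dx)\le2\langle(1-P)u,u\rangle .
\]
\end{lemma}

\begin{proof}
The function on the left is $\int b(y)(u(y)-u(x))\,p(x,dy)$, so the first estimate follows from the Cauchy--Schwarz inequality. By symmetry the double integral equals $2\int|u|^2P1\,d\mu-2\langle Pu,u\rangle$.
\end{proof}

The next lemma is the usual ground state transformation. The unitary map in it commutes with multiplication operators and preserves supports.

\begin{lemma}\label{lem:doob}
If $H$ is a lattice generator with $0\in\varrho(H)$, then there is a function $h>0$ such that $h^{-1}Hh$ is a Markov generator on $L^2(\Omega,h^2\mu)$.
\end{lemma}

\begin{proof}
Choose $\phi\in L^2$ with $\phi>0$ and put $h=\int_0^\infty\e^{-sH}\phi\,ds$. Since $\e^{-sH}\phi\to\phi$ as $s\to0$, we have $h>0$ almost everywhere. Moreover $\e^{-tH}h\le h$.
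\end{proof}

\begin{definition}\label{def:lattice}
A closed densely defined operator $D$ on $X$ is of \emph{lattice type} if there are $0<\theta\le1$ and a lattice generator $H$ such that $|D|^\theta$, $|D^*|^\theta$ and $H^{1/2}$ have the same domain and
\begin{equation}\label{eq:lattice}
 \bigl\||D|^\theta u\bigr\|\approx\bigl\||D^*|^\theta u\bigr\|\approx\|H^{1/2}u\|.
\end{equation}
\end{definition}

\begin{example}\label{ex:lattice}
Let $H_0$ be a lattice generator.
\begin{enumerate}
\item Every selfadjoint $D$ with $|D|=H_0^s$, $s>0$, is of lattice type: take $\theta=\min(1,\frac1{2s})$ and $H=H_0^{2s\theta}$. This includes Dirac operators with $D^2=-\Delta$.
\item Let $D$ be associated with a closed sectorial form $a$ with vertex $0$ which has the domain of $H_0^{1/2}$ and satisfies $\re a(u,u)\approx\|H_0^{1/2}u\|^2$. Kato's comparison of $D$ with its real part \cite[Theorem~3.1]{Kato1} and his version of the Heinz inequality \cite{Kato2} give
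\[
 \bigl\||D|^{1/4}u\bigr\|\approx\|D^{1/4}u\|\approx\|H_0^{1/4}u\|,
\]
and the same for $D^*$. So $D$ is of lattice type with $H=H_0^{1/2}$. An example is $-\rho^{-1}\dive A\nabla$ on $L^2(\Omega,\rho\,dx;\C^m)$ with Dirichlet or Neumann conditions, where $\Omega\subset\R^n$ is open, $0<\rho\in L^1_{\rm loc}$, and $A$ is bounded, complex and pointwise uniformly elliptic.
\item Let $\Omega$ be a bounded Lipschitz domain. Let $D$ be selfadjoint and positive definite on $L^2(\Omega)$ with $W^{k,2}_0(\Omega)\subset\mD(D^{1/2})\subset W^{k,2}(\Omega)$. Interpolation of $L^2$ with either Sobolev space gives $W^{s,2}(\Omega)$ as long as $s<1/2$, see \cite[Section~1.4]{Grisvard}. Hence $\mD(D^{1/(8k)})=W^{1/4,2}(\Omega)$, and $D$ is of lattice type with $H$ the fourth root of the Dirichlet Laplacian.
\end{enumerate}
\end{example}

\section{Para-accretive weights}\label{sec:para}

For a selfadjoint operator $H\ge0$ on $X$ and $t>0$ we measure the high and the low frequencies of $u\in X$ by the seminorms
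\begin{align}
 K_t(u)^2&=\langle tH(1+tH)^{-1}u,u\rangle=\min_v\bigl(\|u-v\|^2+t\mE(v)\bigr),\label{eq:K}\\
 L_t(u)^2&=\langle(1+tH)^{-1}u,u\rangle=\max_{v\ne0}\frac{|\langle u,v\rangle|^2}{\|v\|^2+t\mE(v)},\label{eq:L}
\end{align}
where $v$ runs over the form domain. We write $K^H_t$, $L^H_t$ if necessary.

\begin{definition}
A weight $b$ is \emph{para-accretive} for $H$ with constant $c\ge1$ if
\begin{equation}\label{eq:para}
 \|u\|\le c\bigl(K_t(u)+L_t(bu)\bigr),\qquad u\in X,\ t>0.
\end{equation}
\end{definition}

In words, multiplication by $b$ does not turn a slowly varying function into a purely oscillating one. By \eqref{eq:K} it is equivalent to require
\begin{equation}\label{eq:para2}
 \|u\|\lesssim\sqrt{t\mE(u)}+L_t(bu)
\end{equation}
for all $t>0$ and all $u$ in a form core.

\begin{lemma}\label{lem:inv}
Para-accretivity is unaffected if $H$ is replaced by an operator with an equivalent form, or by $H^s$ with $s>0$.
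\end{lemma}

\begin{proof}
By \eqref{eq:K} and \eqref{eq:L}, equivalent forms give equivalent seminorms, uniformly in $t$. For every $\eta>0$ the spectral theorem yields $C$ such that
\[
 K_t^H(u)\le\eta\|u\|+CK_{t^s}^{H^s}(u),\qquad L_t^H(u)\le\eta\|u\|+CL_{t^s}^{H^s}(u).
\]
For small $\eta$ the additional terms in \eqref{eq:para} can be absorbed. The converse follows with $1/s$ in place of $s$.
\end{proof}

For Markov generators, para-accretivity prevents the averages of $b$ from being small on large sets.

\begin{lemma}\label{lem:thin}
Let $H$ be a Markov generator and let $b$ be para-accretive with constant $c$, where $|b|\le1$. Then there is $c_1$, depending only on $c$, such that
\[
 \|u\|\le c_1\bigl(K_t(u)+\|(\e^{-tH}b)\,u\|\bigr),\qquad u\in X,\ t>0.
\]
\end{lemma}

\begin{proof}
For $N\ge1$ the spectral theorem gives
\[
 K_{Nt}(u)\le\sqrt N\,K_t(u),\qquad L_{Nt}(bu)\le\e\,\|\e^{-tH}(bu)\|+N^{-1/2}\|u\|.
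\]
We use \eqref{eq:para} at the scale $Nt$ with $N=4c^2$ and absorb the last term. Since $1-\e^{-x}\le2x/(1+x)$ for $x\ge0$, Lemma~\ref{lem:comm} shows
\begin{equation}\label{eq:comm}
 \|\e^{-tH}(bu)-(\e^{-tH}b)\,u\|\le2K_t(u),
\end{equation}
and the claim follows.
\end{proof}

For a bisectorial operator $S$ and $\tau\in\R\setminus\{0\}$ we put $R_\tau=(1+\I\tau S)^{-1}$. These operators are uniformly bounded.

\begin{proposition}\label{prop:resolv}
Let $D$ be of lattice type with $\theta$ and $H$ as in \eqref{eq:lattice}, let $b$ be a weight, and let $S=b^{-1}D$ be bisectorial. Then, with $t=\tau^{2\theta}$,
\begin{equation}\label{eq:resolv}
 \|(1-R_\tau)u\|\lesssim K_t(u),\qquad\|R_\tau u\|\lesssim L_t(bu),\qquad u\in X,\ \tau>0.
\end{equation}
Both $b$ and $b^*$ are para-accretive for $H$.
\end{proposition}

\begin{proof}
By \eqref{eq:lattice}, the seminorms $K_t$ and $L_t$ for $H$ are equivalent to those for $|D|^{2\theta}$ and to those for $|D^*|^{2\theta}$. Let $E$ and $F$ be the spectral projections of $|D|$ and $|D^*|$ for the interval $[0,1/\tau]$. From $(1-R_\tau)Eu=\I\tau R_\tau b^{-1}DEu$ and $\theta\le1$ we get
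\[
 \|(1-R_\tau)u\|\lesssim\|(1-E)u\|+\tau\|DEu\|\lesssim\bigl\|\min(1,\tau|D|)^\theta u\bigr\|\lesssim K_t(u).
\]
Next let $v=bu$ and $y=D^*|D^*|^{-2}(1-F)v$. Then $Dy=(1-F)v$ and $\|y\|=\||D^*|^{-1}(1-F)v\|$. Hence $R_\tau u=R_\tau b^{-1}Fv+R_\tau Sy$ and
\[
 \|R_\tau u\|\lesssim\|Fv\|+\tau^{-1}\|y\|\lesssim\bigl\|\max(1,\tau|D^*|)^{-\theta}v\bigr\|\lesssim L_t(v).
\]
Adding the two estimates gives \eqref{eq:para} for $b$. The operator $(b^*)^{-1}D^*$ is similar to $S^*=D^*(b^*)^{-1}$ and hence bisectorial. Since $D^*$ is of lattice type with the same $\theta$ and $H$, the weight $b^*$ is para-accretive too.
\end{proof}

\section{A quadratic estimate for positive semigroups}\label{sec:Tb}

In view of \eqref{eq:resolv}, we want to split a given $f\in X$ at each scale into a slowly varying function $\ell$ and a remainder for which $b(f-\ell)$ oscillates. The quality of the best splitting is
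\[
 \kappa_t(f)=\inf_{\ell\in X}\bigl(K_t(\ell)+L_t(b(f-\ell))\bigr).
\]

\begin{theorem}\label{theo:Tb}
Let $H$ be a lattice generator and let $b$ be a weight such that $b^*$ is para-accretive for $H$ with constant $c$. Then
\[
 \int_0^\infty\kappa_t(f)^2\,\frac{dt}t\le C\|f\|^2,\qquad f\in X,
\]
where $C$ depends only on $c$ and on the supremum of $|b|$.
\end{theorem}

We begin with a Carleson embedding. In the rest of this section we abbreviate $P_k=\e^{-2^kH}$, $K_{(k)}=K_{2^k}$ and $L_{(k)}=L_{2^k}$ for $k\in\Z$.

\begin{lemma}\label{lem:carleson}
Let $H$ be a Markov generator, $g\in X$ and $|b|\le1$. Put $g_k=P_kg$ and $\beta_k=P_kb$. Let $\Phi$ be a Lipschitz map from the closed unit ball of $\C^{m\times m}$ to $\C^{m\times m}$, and let $u_k=\Phi(\beta_k)g_k$. Then
\[
 \sum_{k\in\Z}\bigl(K_{(k)}(u_k)^2+\|u_{k+1}-u_k\|^2\bigr)\le C\|g\|^2,
\]
where $C$ depends only on the supremum and the Lipschitz constant of $\Phi$.
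\end{lemma}

\begin{proof}
We adjoin a point to $\Omega$ at which $g_k$, $\beta_k$ and $u_k$ vanish, and we put the missing mass of the kernel of $P_k$ there. Let $\mathbb E_x$ denote integration with respect to the resulting probability measure for fixed $k$ and $x$. Since $P_{k+1}=P_k^2$, we have $\mathbb E_xg_k=g_{k+1}(x)$ and $\mathbb E_x\beta_k=\beta_{k+1}(x)$. Put
\[
 V_k(x)=\mathbb E_x|\beta_k-\beta_{k+1}(x)|^2,\qquad a_k=2-|\beta_k|^2.
\]
Then $1\le a_k\le2$ and $\mathbb E_xa_k=a_{k+1}(x)-V_k(x)$. For every $\xi\in\C^m$,
\[
 |g_k|^2/a_k\ge2\re(g_k\cdot\bar\xi\,)-|\xi|^2a_k.
\]
We choose $\xi=g_{k+1}(x)/a_{k+1}(x)$ and apply $\mathbb E_x$. This gives
\[
 P_k\Bigl(\frac{|g_k|^2}{a_k}\Bigr)\ge\frac{|g_{k+1}|^2}{a_{k+1}}+\frac14|g_{k+1}|^2V_k .
\]
Since $P_k$ does not increase the integral of a non-negative function, integration and summation yield
\begin{equation}\label{eq:carleson}
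 \sum_{k\in\Z}\int|g_{k+1}|^2V_k\,d\mu\le4\|g\|^2.
\end{equation}

Now write $u_k(y)-u_{k+1}(x)$ as
\[
 \Phi(\beta_k(y))\bigl(g_k(y)-g_{k+1}(x)\bigr)+\bigl(\Phi(\beta_k(y))-\Phi(\beta_{k+1}(x))\bigr)g_{k+1}(x).
\]
Squaring and applying $\mathbb E_x$ in the variable $y$, we obtain
\[
 P_k|u_k|^2-|P_ku_k|^2+|P_ku_k-u_{k+1}|^2\lesssim P_k|g_k|^2-|g_{k+1}|^2+|g_{k+1}|^2V_k.
\]
We add $(1-P_k1)|u_k|^2\lesssim(1-P_k1)|g_k|^2$ and integrate. By the symmetry of the kernel,
\[
 \|u_k\|^2-\|P_ku_k\|^2+\|P_ku_k-u_{k+1}\|^2\lesssim\|g_k\|^2-\|g_{k+1}\|^2+\int|g_{k+1}|^2V_k\,d\mu .
\]
By \eqref{eq:carleson}, the sum of the right-hand sides is at most $5\|g\|^2$. Finally, the spectral theorem shows that $K_{(k)}(u)^2$ and $\|u-P_ku\|^2$ are both at most $\|u\|^2-\|P_ku\|^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:Tb}]
We may assume $|b|\le1$. Since $\kappa_t\le\sqrt2\,\kappa_{2^k}$ for $2^k\le t\le2^{k+1}$, it suffices to estimate $\sum_k\kappa_{2^k}(f)^2$.

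Suppose first that $H$ is a Markov generator. Let $g=bf$, and let $g_k$, $\beta_k$ be as in Lemma~\ref{lem:carleson}. Let $c_1$ be the constant of Lemma~\ref{lem:thin} for $b^*$, and put $\delta=1/(2c_1)$. With
\[
 \varphi(s)=1/\max(s,\delta^2),\qquad\psi(s)=1-s\varphi(s),\qquad s\ge0,
\]
we define
\[
 \ell_k=\beta_k^*\varphi(\beta_k\beta_k^*)g_k,\qquad r_k=\psi(\beta_k\beta_k^*)g_k,
 \qquad\text{so that}\qquad g_k=\beta_k\ell_k+r_k.
\]
Thus $\ell_k=\beta_k^{-1}g_k$ wherever all singular values of $\beta_k$ exceed $\delta$. A Lipschitz function acts on Hermitian matrices as a Lipschitz map for the Hilbert--Schmidt norm. Hence Lemma~\ref{lem:carleson} applies to both $(\ell_k)$ and $(r_k)$.

Since $\psi$ vanishes on $[\delta^2,\infty)$, we have $|\beta_k^*r_k|\le\delta|r_k|$ pointwise. Lemma~\ref{lem:thin}, applied to $b^*$ and $u=r_k$, therefore gives $\|r_k\|\le2c_1K_{(k)}(r_k)$. Consequently the numbers
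\[
 e_k=\|r_k\|+K_{(k)}(\ell_k)+\|\ell_{k+1}-\ell_k\|
\]
satisfy $\sum_ke_k^2\lesssim\|f\|^2$.

It remains to estimate $L_{(k)}(b(f-\ell_k))$. For $\lambda\ge0$ let $j\le k$ be maximal with $2^j\lambda\le1$. Then $(1+2^k\lambda)^{-1}\le2\e^2\,2^{j-k}\e^{-2^{j+1}\lambda}$, and the spectral theorem yields
\begin{equation}\label{eq:Lsum}
 L_{(k)}(v)\lesssim\sum_{j\le k}2^{(j-k)/2}\|P_jv\|,\qquad v\in X.
\end{equation}
For $j\le k$ we have
\[
 P_j\bigl(b(f-\ell_k)\bigr)=r_j+\bigl(\beta_j\ell_j-P_j(b\ell_j)\bigr)+P_j\bigl(b(\ell_j-\ell_k)\bigr).
\]
By \eqref{eq:comm}, the norm of this function is at most $2(e_j+\dots+e_k)$. Inserting this into \eqref{eq:Lsum}, we find
\[
 \kappa_{2^k}(f)\le K_{(k)}(\ell_k)+L_{(k)}(b(f-\ell_k))\lesssim\sum_{j\le k}2^{(j-k)/2}e_j.
\]
Young's inequality completes the proof for Markov generators.

Now let $H$ be any lattice generator, $\eps>0$ and $H_\eps=H+\eps$. For $t\le1/\eps$ we have
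\begin{equation}\label{eq:eps}
 K_t^H\le K_t^{H_\eps},\qquad L_t^H\le\sqrt2\,L_t^{H_\eps},
\end{equation}
while $\|u\|\le\sqrt2\,K_t^{H_\eps}(u)$ for $t\ge1/\eps$. So $b^*$ is para-accretive for $H_\eps$ with constant $\sqrt2\,c$. By Lemma~\ref{lem:doob} and the first part, the theorem holds for $H_\eps$ with a constant independent of $\eps$. By \eqref{eq:eps} this bounds the integral over $(0,1/\eps)$ for $H$, and we let $\eps\to0$.
\end{proof}

\section{Dichotomy of bisectorial operators}\label{sec:dichot}

We recall some standard facts from \cite{McIntosh,ADM}. If $S$ is bisectorial on a Hilbert space, then $X=\ker S\oplus\overline{\ran S}$, and there is $\omega<\pi/2$ such that \eqref{eq:bisect} holds, with a larger $M$, outside the double sector of half-angle $\omega$ around $\R$. Put $Q_\tau=\tau S(1+\tau^2S^2)^{-1}$. McIntosh's theorem states that if
\begin{equation}\label{eq:quad}
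 \int_0^\infty\bigl(\|Q_\tau f\|^2+\|Q_\tau^*f\|^2\bigr)\frac{d\tau}\tau\le C\|f\|^2,\qquad f\in X,
\end{equation}
then $S$ has a \emph{bounded $H^\infty$-calculus}. This means that $\|F(S)\|\lesssim\|F\|_\infty$ on $\overline{\ran S}$ for all bounded analytic functions $F$ on any fixed open double sector of half-angle in $(\omega,\pi/2)$. In particular, the projections $P_\pm$ given by the indicator functions of $\C_\pm$ are then bounded. We extend them by zero on $\ker S$ and have
\begin{equation}\label{eq:sgn}
 (P_+-P_-)f=\lim_{N\to\infty}\frac2\pi\int_{1/N}^NQ_\tau f\,\frac{d\tau}\tau,\qquad f\in X.
\end{equation}

\begin{theorem}\label{theo:main}
Let $D$ be of lattice type, let $b$ be a weight, and suppose that $S=b^{-1}D$ is bisectorial. Then:
\begin{enumerate}
\item $S$ satisfies \eqref{eq:quad} and has a bounded $H^\infty$-calculus. The constant in \eqref{eq:quad} depends only on $M$, $\theta$, the constants in \eqref{eq:lattice} and the suprema of $|b|$ and $|b^{-1}|$.
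\item If $0\in\varrho(S)$, then $S$ is strictly dichotomous, and $-S|G_+$ and $S|G_-$ generate exponentially decaying analytic semigroups.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) We have $Q_\tau=-\I R_{-\tau}(1-R_\tau)=\I(1-R_{-\tau})R_\tau$. For $f,\ell\in X$ and $t=\tau^{2\theta}$, Proposition~\ref{prop:resolv} gives
\[
 \|Q_\tau f\|\lesssim\|(1-R_\tau)\ell\|+\|R_\tau(f-\ell)\|\lesssim K_t(\ell)+L_t(b(f-\ell)).
\]
Hence $\|Q_\tau f\|\lesssim\kappa_t(f)$. By the same proposition $b^*$ is para-accretive, so Theorem~\ref{theo:Tb} yields the estimate for $Q_\tau$. The estimate for $Q_\tau^*$ follows by applying this to $(b^*)^{-1}D^*$, which is similar to $S^*$.

(ii) Here $X=X_+\oplus X_-$ with $X_\pm=\ran P_\pm$. The calculus, applied to the functions equal to $(z-\lambda)^{-1}$ on $\C_\pm$ and to zero on $\C_\mp$, shows that $\pm S|X_\pm$ are sectorial of angle less than $\pi/2$. They are also invertible, and both assertions follow.
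\end{proof}

For invertible operators the hypothesis can be expressed in terms of domains alone.

\begin{corollary}\label{cor:domains}
Let $S$ be bisectorial on $X$ with $0\in\varrho(S)$. Suppose that
\[
 \mD(S)=b_1\mD(H^\alpha),\qquad\mD(S^*)=b_2\mD(H^\alpha)
\]
with a lattice generator $H$, some $\alpha>0$ and weights $b_1,b_2$. Then $S$ is strictly dichotomous.
\end{corollary}

\begin{proof}
Let $b=b_2^*b_1$ and $D=b_2^*Sb_1$, so that $S$ is similar to $b^{-1}D$. Both $D$ and $D^*$ are invertible and have the domain of $H^\alpha$. By the closed graph theorem, $\|Du\|\approx\|D^*u\|\approx\|(1+H)^\alpha u\|$. The Heinz inequality gives \eqref{eq:lattice} with $\theta=\min(1,\frac1{2\alpha})$ and the lattice generator $(1+H)^{2\alpha\theta}$.
\end{proof}

\begin{remark}
\begin{enumerate}
\item If $D$ is selfadjoint and $\re b\ge\delta>0$, then $b^{-1}D$ is always bisectorial. So Theorem~\ref{theo:main} gives a bounded calculus on $L^2$ for $b^{-1}H$ with every lattice generator $H$, without the kernel bounds used in \cite{MN,DO}. For $D=-\I\,d/dx$ it gives the boundedness of the Cauchy integral on Lipschitz graphs, see \cite[Section~2.2]{AAM}.
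\item The theorem becomes false if $b$ is merely a bounded and boundedly invertible operator. Indeed, the blocks of the McIntosh--Yagi operator \cite[Example~8.2]{WW} are
\[
 \begin{pmatrix}1&B_n\\0&-1\end{pmatrix}\begin{pmatrix}D_n&0\\0&D_n\end{pmatrix}
\]
with uniformly bounded matrices $B_n$ and positive diagonal matrices $D_n$.
\end{enumerate}
\end{remark}

\section{Indefinite weights}\label{sec:indef}

If $b=b^*$ and $D=D^*\ge0$, then $S=b^{-1}D$ is a non-negative selfadjoint operator in the Krein space $(X,\langle b\,\cdot,\cdot\rangle)$. In this case Proposition~\ref{prop:resolv} has a converse.

\begin{theorem}\label{theo:similar}
Let $D\ge0$ be selfadjoint and of lattice type, let $b=b^*$ be a weight, and let $S=b^{-1}D$. The following are equivalent:
\begin{enumerate}
\item $S$ is similar to a selfadjoint operator;
\item $S$ is bisectorial;
\item $b$ is para-accretive for $D$.
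\end{enumerate}
If $0\in\varrho(D)$, they are also equivalent to the dichotomy of $S$. If moreover $D^{-1}$ is compact, they hold if and only if $X$ has a Riesz basis of eigenvectors of $S$.
\end{theorem}

\begin{proof}
The implication (i)$\Rightarrow$(ii) is clear, and (ii)$\Rightarrow$(iii) follows from Proposition~\ref{prop:resolv} and Lemma~\ref{lem:inv}.

(iii)$\Rightarrow$(ii): Let $u\in\mD(D)$, $\tau\in\R\setminus\{0\}$ and $f=(b+\I\tau D)u$. Taking the imaginary part of $\langle f,u\rangle$, we get $|\tau|\|D^{1/2}u\|^2\le\|f\|\|u\|$. Moreover
\[
 L^D_{|\tau|}(bu)\le\|f\|+|\tau|^{1/2}\|D^{1/2}u\|.
\]
Now \eqref{eq:para2} gives $\|u\|\lesssim\|f\|+(\|f\|\|u\|)^{1/2}$, and thus $\|u\|\lesssim\|f\|$. The same holds for the adjoint $b-\I\tau D$. So $b+\I\tau D$ is invertible with a bound independent of $\tau$.

(ii)$\Rightarrow$(i): By Theorem~\ref{theo:main}, $\Pi=P_+-P_-$ is bounded. From $(bR_\tau)^*=bR_{-\tau}$ we obtain
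\[
 \langle bQ_\tau u,u\rangle=\tau\langle DR_\tau u,R_\tau u\rangle\ge0,\qquad\tau>0.
\]
Hence $b\Pi\ge0$ by \eqref{eq:sgn}. Let $P_0=1-\Pi^2$ be the projection onto $\ker S$, and put
\[
 (u,v)=\langle b\Pi u,v\rangle+\langle P_0u,P_0v\rangle .
\]
Since $\|(1-P_0)u\|^2\lesssim\|b\Pi u\|^2\lesssim\langle b\Pi u,u\rangle$, this is an equivalent scalar product on $X$. For $u,v\in\mD(S)$ we have $(Su,v)=\langle D\Pi u,v\rangle=\langle\Pi u,Dv\rangle=(u,Sv)$. As $\pm\I\in\varrho(S)$, the operator $S$ is selfadjoint for this scalar product.

Now let $0\in\varrho(D)$. Clearly (i) implies dichotomy. Conversely, let $S$ be dichotomous for $X=X_+\oplus X_-$, and let $\Pi$ be $\pm1$ on $X_\pm$. Then $\Pi$ commutes with $S$ by \cite[Lemma~3.6]{WW}. By the preceding paragraph it suffices to show $b\Pi\ge0$. Equip $V=\mD(D^{1/2})$ with the norm $\|D^{1/2}\cdot\|$. Then $(S^{-1}u,v)_V=\langle bu,v\rangle$, so the part $S_V$ of $S$ in $V$ is selfadjoint. For $u\in X_\pm\cap\mD(S)$, the $V$-valued function $(S_V-\lambda)^{-1}u$ has the analytic extension $(S|X_\pm-\lambda)^{-1}u$ to $\C_\mp$. By Stone's formula, the spectral measure of $u$ is carried by $\pm(0,\infty)$. Therefore $\langle b\Pi u,u\rangle=(|S_V|^{-1}u,u)_V\ge0$ for $u\in\mD(S)$, and by density for all $u$.

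The last assertion holds because $S^{-1}$ is then compact and has only real eigenvalues.
\end{proof}

For scalar weights, para-accretivity has a simple spectral meaning. Let $m=1$ and let $b$ be real. For a measurable set $U\subset\Omega$, let $\mF(U)$ be the space of real functions in $\mD(H^{1/2})$ that vanish almost everywhere outside $U$. Let $\Lambda(U),\Lambda_b(U)\in[0,\infty]$ be the best constants in
\[
 \|u\|^2\le\Lambda(U)\,\mE(u),\qquad|\langle bu,u\rangle|\le\Lambda_b(U)\,\mE(u),\qquad u\in\mF(U).
\]
If the spectrum is discrete, their reciprocals are the smallest moduli of the eigenvalues of the Dirichlet problems on $U$ with weights $1$ and $b$. By polarisation,
\begin{equation}\label{eq:polar}
 |\langle bu,v\rangle|\le\Lambda_b(U)\,\mE(u)^{1/2}\mE(v)^{1/2},\qquad u,v\in\mF(U).
\end{equation}

\begin{theorem}\label{theo:subsets}
Let $b$ be a real scalar weight. Suppose that $H$ is a lattice generator with $0\in\varrho(H)$, or that $H$ is a Markov generator for which the functions $u$ with $\Lambda(\{u\ne0\})<\infty$ contain a form core. Then $b^{-1}H$ is similar to a selfadjoint operator if and only if there is $C$ such that
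\begin{equation}\label{eq:subsets}
 \Lambda(U)\le C\Lambda_b(U)\qquad\text{whenever }\Lambda(U)<\infty .
\end{equation}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:doob} the first case reduces to the second. By Theorem~\ref{theo:similar} we have to show that \eqref{eq:subsets} is equivalent to \eqref{eq:para2}. We may assume $|b|\le1$, and it suffices to consider real functions.

Suppose that $b$ is para-accretive with constant $c$, and let $0<\Lambda=\Lambda(U)<\infty$. Choose $u\in\mF(U)$ with $\|u\|=1$ and $\mE(u)\le2/\Lambda$, and put $t=\Lambda/(8c^2)$. Then $L_t(bu)\ge1/(2c)$ by \eqref{eq:para}. So there is a real $v$ with $\|v\|^2+t\mE(v)\le1$ and $\langle bu,v\rangle\ge1/(2c)$. With $N=4c$ let
\[
 \tilde v=(v\wedge N|u|)\vee(-N|u|)\in\mF(U).
\]
Since $|u||v-\tilde v|\le v^2/N$, we have $\langle bu,\tilde v\rangle\ge1/(4c)$. By \eqref{eq:latt}, $\mE(\tilde v)\le\mE(v)+2N^2\mE(u)\lesssim1/\Lambda$. Now \eqref{eq:polar} gives $\Lambda\lesssim\Lambda_b(U)$.

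Conversely, assume \eqref{eq:subsets}. Fix $t>0$ and a real $u$ in the form domain with $\Lambda(\{u\ne0\})<\infty$. Put
\[
 G=(1+tH)^{-1},\qquad\beta=Gb,\qquad\delta=\frac1{2C},\qquad U=\{u\ne0\}\cap\{|\beta|<\delta\}.
\]
By Lemma~\ref{lem:comm},
\begin{equation}\label{eq:Gcomm}
 \|G(bv)-\beta v\|\le\sqrt2\,K_t(v),\qquad v\in X.
\end{equation}
Since also $\|(1-G)v\|\le K_t(v)$, every $v\in\mF(U)$ satisfies
\[
 |\langle bv,v\rangle|\le|\langle bv,(1-G)v\rangle|+|\langle G(bv),v\rangle|\le\delta\|v\|^2+3\|v\|\sqrt{t\mE(v)}.
\]
Thus $\Lambda_b(U)\le\delta\Lambda(U)+3\sqrt{t\Lambda(U)}$, and \eqref{eq:subsets} implies
\begin{equation}\label{eq:LambdaU}
 \Lambda(U)\le36C^2t.
\end{equation}

Next we estimate $\mE(\beta u)$. Let $P=\e^{-sH}$, with kernel $p$. By symmetry,
\begin{multline*}
 \langle(1-P)(\beta u),\beta u\rangle=\int\beta u^2\,(1-P)\beta\,d\mu\\
 +\frac12\iint\beta(x)\beta(y)\bigl(u(x)-u(y)\bigr)^2p(x,dy)\mu(dx).
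\end{multline*}
The formula $\beta=\int_0^\infty\e^{-r}\e^{-rtH}b\,dr$ shows $|(1-P)\beta|\le2s/t$. By Lemma~\ref{lem:comm} the last term is at most $s\mE(u)$. Dividing by $s$ and letting $s\to0$, we see that $\beta u$ is in the form domain and
\begin{equation}\label{eq:betau}
 t\mE(\beta u)\le2\|u\|\|\beta u\|+t\mE(u).
\end{equation}

The function $y=(|u|-|\beta u|/\delta)\vee0$ belongs to $\mF(U)$. It satisfies $|u|\le y+|\beta u|/\delta$ and $\mE(y)\lesssim\mE(u)+\mE(\beta u)$. From \eqref{eq:LambdaU} and \eqref{eq:betau} we get
\[
 \|u\|^2\lesssim t\mE(u)+\|u\|\|\beta u\|+\|\beta u\|^2,
\]
and hence $\|u\|\lesssim\sqrt{t\mE(u)}+\|\beta u\|$. Finally, \eqref{eq:Gcomm} gives $\|\beta u\|\le L_t(bu)+\sqrt{2t\mE(u)}$. This proves \eqref{eq:para2}.
\end{proof}

For the problem \eqref{eq:evp} we take $\mu=|w|\,dx$ and $b=\sgn w$. If $A$ is real and symmetric and $q$ is real, then the form of the left-hand side, with Dirichlet or Neumann conditions, satisfies $\mE(|u|)\le\mE(u)$. So whenever this form is closed and positive definite on $L^2(|w|\,dx)$, Theorem~\ref{theo:subsets} applies, and \eqref{eq:subsets} is the condition \eqref{eq:intro-U}. No regularity of the domain or of the sets $\{\pm w>0\}$ is needed.

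\section{Examples}\label{sec:examp}

\subsection{Sturm--Liouville operators}

Let $\Omega\subset\R$ be an open interval, bounded or not. Let $w\in L^1_{\rm loc}(\Omega)$ be real with $w\ne0$ almost everywhere, and put $\mu=|w|\,dx$ and $b=\sgn w$. The closure of $\int|u'|^2dx$ on $C_c^\infty(\Omega)$ in $L^2(\mu)$ defines a Markov generator $H$. The functions in its form domain are locally absolutely continuous and vanish at the finite endpoints of $\Omega$. The operator $S=bH$ acts as $Su=-u''/w$.

Let $W$ be a primitive of $w$. For a bounded open interval $I$ let $kI$ be the concentric interval of length $k|I|$. We denote by $W_{2I}$ the mean value of $W$ on $2I$ and set
\[
 \sigma(I)=\|W-W_{2I}\|_{L^2(2I,dx)}.
\]

\begin{theorem}\label{theo:SL}
The operator $S$ is similar to a selfadjoint operator if and only if there is $C$ such that
\begin{equation}\label{eq:SL}
 |I|^{1/2}\int_I|w|\,dx\le C\sigma(I)\qquad\text{whenever }\overline{2I}\subset\Omega .
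\end{equation}
In particular, if $\Omega$ is bounded and $w\in L^1(\Omega)$, then the Dirichlet problem for $-u''=\lambda wu$ has a Riesz basis of eigenfunctions in $L^2(|w|\,dx)$ if and only if \eqref{eq:SL}, or equivalently \eqref{eq:intro-I}, holds.
\end{theorem}

\begin{proof}
For an interval $I$ with compact closure in $\Omega$ we have $\Lambda(I)\le|I|\mu(I)$. So Theorem~\ref{theo:subsets} applies, and we show that \eqref{eq:subsets} and \eqref{eq:SL} are equivalent.

Assume \eqref{eq:subsets} and take $U=2I$. A piecewise linear function equal to $1$ on $I$ shows $\Lambda(U)\ge|I|\mu(I)/4$. For $u\in\mF(U)$ we have $\sup|u|\le|I|^{1/2}\mE(u)^{1/2}$ and hence
\[
 \Bigl|\int u^2w\,dx\Bigr|=2\Bigl|\int(W-W_{2I})uu'\,dx\Bigr|\le2|I|^{1/2}\sigma(I)\mE(u).
\]
Thus $\Lambda_b(U)\le2|I|^{1/2}\sigma(I)$, and \eqref{eq:SL} follows.

Conversely, assume \eqref{eq:SL}. Let $\Lambda(U)<\infty$ and $u\in\mF(U)$, and let $J$ be a component of the open set $\{u\ne0\}$. Then $J\subset U$ up to a null set. Consider an interval $I$ with $\overline{3I}\subset J$. Let $\eta$ be the piecewise linear function which is $1$ on $2I$ and $0$ outside $3I$. Let $\phi$ vanish outside $2I$ and satisfy $\phi'=W_{2I}-W$ on $2I$. Both functions belong to $\mF(U)$, and
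\[
 \mE(\eta)=4/|I|,\qquad\int\eta\phi w\,dx=\mE(\phi)=\sigma(I)^2.
\]
From \eqref{eq:polar} we get $|I|^{1/2}\sigma(I)\le2\Lambda_b(U)$, and then \eqref{eq:SL} gives
\[
 |I|\mu(I)\le2C\Lambda_b(U).
\]
In particular $J\ne\R$. Put $d(x)=\dist(x,\partial J)$ and decompose $J$ into intervals $I$ with $\overline{3I}\subset J$ and $d\approx|I|$ on $I$. On each of them,
\[
 \int_Iu^2\,d\mu\le\mu(I)\sup_Iu^2\lesssim|I|\mu(I)\int_I\Bigl(\frac{u^2}{d^2}+u'^2\Bigr)dx .
\]
Since $u$ vanishes at the finite endpoints of $J$, Hardy's inequality yields $\int_Ju^2\,d\mu\lesssim\Lambda_b(U)\int_Ju'^2\,dx$. Summing over $J$, we obtain \eqref{eq:subsets}.

If $\Omega$ is bounded and $w$ is integrable, then $H^{-1}$ is compact, and the last assertion follows from Theorem~\ref{theo:similar}.
\end{proof}

\begin{remark}
Consider more generally $-(pu')'+qu=\lambda wu$ with $p>0$ and real $q,1/p\in L^1_{\rm loc}$. Suppose that the form of the left-hand side is non-negative on compactly supported functions, and take its closure. By Jacobi's criterion the equation with $\lambda=0$ has a positive solution $h$. The substitution $u=h\,(v\circ\xi)$ with $\xi'=1/(ph^2)$ transforms the problem unitarily into $-v''=\lambda\tilde wv$, where $\tilde w\circ\xi=ph^4w$. So Theorem~\ref{theo:SL} also decides the similarity problem for these operators.
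\end{remark}

\subsection{Elliptic operators of arbitrary order}

\begin{theorem}\label{theo:elliptic}
Let $\Omega\subset\R^n$ be a bounded Lipschitz domain, let $D$ be as in Example~\ref{ex:lattice}\,{\upshape(iii)}, and let $w$ be real with $w,1/w\in L^\infty(\Omega)$. The problem $Du=\lambda wu$ has a Riesz basis of eigenfunctions in $L^2(\Omega)$ if and only if there is $\delta>0$ such that every cube $Q\subset\Omega$ contains a cube $Q'$ with
\begin{equation}\label{eq:DJS}
 \Bigl|\int_{Q'}w\,dx\Bigr|\ge\delta|Q|.
\end{equation}
\end{theorem}

\begin{proof}
Cubes are open and parallel to the axes. By Theorem~\ref{theo:similar}, Example~\ref{ex:lattice}\,(iii) and Lemma~\ref{lem:inv}, the Riesz basis property holds if and only if $w$ is para-accretive for the Dirichlet Laplacian $H$.

Suppose that there is no such $\delta$. Then there are cubes $Q_j\subset\Omega$ such that the restrictions of $w$ to $Q_j$, rescaled to the unit cube $Q_0$, converge weak$^*$ to zero. The squares of the functions in the unit ball of $W_0^{1,2}(Q_0)$ form a compact subset of $L^1(Q_0)$. Therefore $\Lambda_w(Q_j)/\Lambda(Q_j)\to0$. By Theorems~\ref{theo:subsets} and~\ref{theo:similar}, $w$ is not para-accretive.

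Now assume \eqref{eq:DJS}. Let $u\in C_c^\infty(\Omega)$ and $t>0$, and tile $\R^n$ by cubes $Q$ of side length $\sqrt t$. If $Q\not\subset\Omega$, then $|3Q\setminus\Omega|\gtrsim|Q|$, and Poincar\'e's inequality gives $\int_Q|u|^2\lesssim t\int_{3Q}|\nabla u|^2$. If $Q\subset\Omega$, we smooth the indicator function of $Q'$ and multiply it by a constant. This produces a real $\phi_Q\in C_c^\infty(Q)$ with
\[
 \int\phi_Qw\,dx=|Q|,\qquad|\phi_Q|+\sqrt t\,|\nabla\phi_Q|\lesssim1.
\]
Let $u_Q$ be the mean of $u$ on $Q$, and put $v=\sum u_Q\phi_Q$ and $\Sigma=\sum|Q||u_Q|^2$, the sums being taken over $Q\subset\Omega$. Then $\|v\|^2+t\mE(v)\lesssim\Sigma$, and by Poincar\'e's inequality
\[
 |\langle wu,v\rangle-\Sigma|\lesssim\sqrt{t\mE(u)\,\Sigma},\qquad\|u\|^2\lesssim\Sigma+t\mE(u).
\]
The first estimate and \eqref{eq:L} give $\sqrt\Sigma\lesssim L_t(wu)+\sqrt{t\mE(u)}$. The second then yields \eqref{eq:para2}.
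\end{proof}

\subsection{Weights with infinitely many turning points}

On $(0,1)$, the weight $w(x)=\sgn\sin(1/x)$ violates \eqref{eq:DJS}, since its integral over any subinterval of $(\eps,2\eps)$ is $O(\eps^2)$. So the Riesz basis property fails, although $|w|=1$. On the other hand, it can hold for a weight that changes sign everywhere.

\begin{example}
Let $(0,1)$ be the interval of generation $0$. For $k\ge1$, divide each interval of generation $k-1$ into $N_k=8k^2$ equal intervals of generation $k$. Put $w_0=1$. Let $w_k=-w_{k-1}$ on the leftmost part of each such division, and $w_k=w_{k-1}$ elsewhere. Since $\sum1/N_k<\infty$, the functions $w_k$ converge almost everywhere to a function $w$ with values $\pm1$. The mean of $w$ on an interval of generation $k$ is $\pi_kw_k$, where
\[
 \tfrac12\le\pi_k=\prod_{j>k}(1-2/N_j)<1.
\]
So $w$ takes both signs on sets of positive measure in every interval.

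Given an interval $I\subsetneq(0,1)$, let $k$ be minimal such that $I$ contains an interval of generation $k$. Then $I$ meets at most two intervals of generation $k-1$. The intervals of generation $k$ in $I$ cover at least a third of $I$, and they form at most four runs on which $w_k$ is constant. The longest run satisfies \eqref{eq:DJS} with $\delta=1/24$. Hence the Riesz basis property holds.

The squared $L^2$-distance from $w$ to its averages of generation $k$ is $1-\pi_k^2\ge2/N_{k+1}$, whereas these intervals have length at most $8^{-k}$. Therefore $w\notin W^{s,2}(0,1)$ for every $s>0$. In particular, the example is not covered by the sufficient condition that $\sgn w$ be a multiplier on some fractional Sobolev space.
\end{example}

\begin{thebibliography}{ADM96}

\bibitem[ADM96]{ADM} D.~Albrecht, X.~Duong, and A.~McIntosh. Operator theory and harmonic analysis. \emph{Proc. Centre Math. Appl. Austral. Nat. Univ.}, 34:77--136, 1996.

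\bibitem[AZ10]{AZ} W.~Arendt and A.~Zamboni. Decomposing and twisting bisectorial operators. \emph{Studia Math.}, 197:205--227, 2010.

\bibitem[AAM10]{AAM} P.~Auscher, A.~Axelsson, and A.~McIntosh. On a quadratic estimate related to the Kato conjecture and boundary value problems. \emph{Contemp. Math.}, 505:105--129, 2010. arXiv:0810.3071.

\bibitem[AMN97]{AMN} P.~Auscher, A.~McIntosh, and A.~Nahmod. Holomorphic functional calculi of operators, quadratic estimates and interpolation. \emph{Indiana Univ. Math. J.}, 46:375--403, 1997.

\bibitem[BGK86]{BGK} H.~Bart, I.~Gohberg, and M.A.~Kaashoek. Wiener--Hopf factorization, inverse Fourier transforms and exponentially dichotomous operators. \emph{J. Funct. Anal.}, 68:1--42, 1986.

\bibitem[Bea85]{Beals} R.~Beals. Indefinite Sturm--Liouville problems and half-range completeness. \emph{J. Differential Equations}, 56:391--407, 1985.

\bibitem[CJS89]{CJS} R.R.~Coifman, P.W.~Jones, and S.~Semmes. Two elementary proofs of the $L^2$ boundedness of Cauchy integrals on Lipschitz curves. \emph{J. Amer. Math. Soc.}, 2:553--564, 1989.

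\bibitem[\'Cur85]{Curgus} B.~\'Curgus. On the regularity of the critical point infinity of definitizable operators. \emph{Integral Equations Operator Theory}, 8:462--488, 1985.

\bibitem[\'CFK13]{CFK} B.~\'Curgus, A.~Fleige, and A.~Kostenko. The Riesz basis property of an indefinite Sturm--Liouville problem with non-separated boundary conditions. \emph{Integral Equations Operator Theory}, 77:533--557, 2013.

\bibitem[\'CL89]{CL} B.~\'Curgus and H.~Langer. A Krein space approach to symmetric ordinary differential operators with an indefinite weight function. \emph{J. Differential Equations}, 79:31--61, 1989.

\bibitem[DJS85]{DJS} G.~David, J.-L.~Journ\'e, and S.~Semmes. Op\'erateurs de Calder\'on--Zygmund, fonctions para-accr\'etives et interpolation. \emph{Rev. Mat. Iberoamericana}, 1(4):1--56, 1985.

\bibitem[DO99]{DO} X.T.~Duong and E.M.~Ouhabaz. Complex multiplicative perturbations of elliptic operators: heat kernel bounds and holomorphic functional calculus. \emph{Differential Integral Equations}, 12:395--418, 1999.

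\bibitem[Fle15]{Fleige} A.~Fleige. The critical point infinity associated with indefinite Sturm--Liouville problems. In D.~Alpay, editor, \emph{Operator Theory}. Springer, Basel, 2015.

\bibitem[Gri85]{Grisvard} P.~Grisvard. \emph{Elliptic Problems in Nonsmooth Domains}. Pitman, Boston, 1985.

\bibitem[Kat61a]{Kato1} T.~Kato. Fractional powers of dissipative operators. \emph{J. Math. Soc. Japan}, 13:246--274, 1961.

\bibitem[Kat61b]{Kato2} T.~Kato. A generalization of the Heinz inequality. \emph{Proc. Japan Acad.}, 37:305--308, 1961.

\bibitem[Kos13]{Kostenko} A.~Kostenko. The similarity problem for indefinite Sturm--Liouville operators and the HELP inequality. \emph{Adv. Math.}, 246:368--413, 2013.

\bibitem[McI86]{McIntosh} A.~McIntosh. Operators which have an $H_\infty$ functional calculus. \emph{Proc. Centre Math. Anal. Austral. Nat. Univ.}, 14:210--231, 1986.

\bibitem[MN00]{MN} A.~McIntosh and A.~Nahmod. Heat kernel estimates and functional calculi of $-b\Delta$. \emph{Math. Scand.}, 87:287--319, 2000.

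\bibitem[MY90]{MY} A.~McIntosh and A.~Yagi. Operators of type $\omega$ without a bounded $H_\infty$ functional calculus. \emph{Proc. Centre Math. Anal. Austral. Nat. Univ.}, 24:159--172, 1990.

\bibitem[NTV99]{NTV} F.~Nazarov, S.~Treil, and A.~Volberg. The Bellman functions and two-weight inequalities for Haar multipliers. \emph{J. Amer. Math. Soc.}, 12:909--928, 1999.

\bibitem[Ouh05]{Ouhabaz} E.M.~Ouhabaz. \emph{Analysis of Heat Equations on Domains}. Princeton University Press, 2005.

\bibitem[Par03]{Parfenov} A.I.~Parfenov. On an embedding criterion for interpolation spaces and application to indefinite spectral problems. \emph{Siberian Math. J.}, 44:638--644, 2003.

\bibitem[Pya02]{Pyatkov} S.G.~Pyatkov. \emph{Operator Theory. Nonclassical Problems}. VSP, Utrecht, 2002.

\bibitem[TW14]{TW} C.~Tretter and C.~Wyss. Dichotomous Hamiltonians with unbounded entries and solutions of Riccati equations. \emph{J. Evol. Equ.}, 14:121--153, 2014. arXiv:1304.5921.

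\bibitem[Vol96]{Volkmer} H.~Volkmer. Sturm--Liouville problems with indefinite weights and Everitt's inequality. \emph{SIAM J. Math. Anal.}, 27:1084--1101, 1996.

\bibitem[WW15]{WW} M.~Winklmeier and C.~Wyss. On the spectral decomposition of dichotomous and bisectorial operators. \emph{Integral Equations Operator Theory}, 82:119--150, 2015.

\end{thebibliography}

\end{document}
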